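# A short proof that $\widehat{GT}$ acts on the mapping class groups $\widehat\Gamma_{g,0}$ and $\widehat\Gamma_{g,1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lochak, Nakamura and Schneps proved that Drinfeld's formulas define an action of the profinite Grothendieck–Teichmüller group on the profinite mapping class groups of genus $g$ with at most one marked point. We give a short proof from Drinfeld's action on braid groups and Wajnryb's presentation. It contains no computation with the hexagon or pentagon equations and no induction on the genus. The main idea is to lift pure braids to only one sheet of the hyperelliptic double cover.

## 1. Introduction

Let $\Gamma_g^1$, $\Gamma_{g,1}$ and $\Gamma_{g,0}$ be the mapping class groups of a surface of genus $g\ge1$ with one boundary component, with one marked point, and with neither. Hats denote profinite completions.

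All three groups are generated by Humphries' Dehn twists $a_1,\dots,a_{2g},d$. The $a_i$ are the twists along a chain of curves $\alpha_1,\dots,\alpha_{2g}$. The twist $d$, omitted if $g=1$, is along one boundary curve of a regular neighbourhood of $\alpha_1\cup\alpha_2\cup\alpha_3$. Put $y_i=a_{i-1}\cdots a_1^2\cdots a_{i-1}$.

**Theorem.** *Let $g\ge1$, and let $G$ be one of $\widehat\Gamma_g^1$, $\widehat\Gamma_{g,1}$, $\widehat\Gamma_{g,0}$. For every $F=(\lambda,f)\in\widehat{GT}$, the assignment*
$$d\mapsto d^\lambda,\qquad a_1\mapsto a_1^\lambda,\qquad a_i\mapsto f(a_i^2,y_i)\,a_i^\lambda\,f(y_i,a_i^2)\quad(2\le i\le 2g)$$
*extends to an automorphism of $G$. These automorphisms form an action of $\widehat{GT}$ on $G$.*

### Previous results

The theorem is due to Lochak, Nakamura and Schneps [LNS2, Theorem 1.1], building on their note [LNS1].

For arbitrary surfaces, [HLS] and [NS] construct actions of subgroups of $\widehat{GT}$ defined by additional equations. An operadic version is given in [BR].

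Boggi's preprint [B, Theorem B] gives a faithful outer action of all of $\widehat{GT}$ on $\widehat\Gamma_{g,n}$ whenever $3g-3+n>1$. It treats genus at most $2$ through the theory of profinite hyperelliptic mapping class groups, and higher genus through a profinite version of a presentation of Gervais. We do not address additional marked points or faithfulness.

### What is new

Our contribution is the proof. From [LNS2] we keep the plan of checking Wajnryb's relations, the use of doubled braids, and the intermediate goal $F(d_k)=d_k^\lambda$ for the twists $d_k$ defined in §3. We also keep the idea, which they draw from Wajnryb's work, of trading the lantern relation for a braid relation. We use no result of [LNS2] or [B]. Three short lemmas replace the calculations of [LNS2].

* **Lemma 2** uses only that a commutator acts trivially on a set with two elements. It replaces the auxiliary quotients of braid groups and the commutation lemmas of [LNS2, §§4.1, 5.1].
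* **Lemma 3** gives $F(d_k)=d_k^\lambda$ for all $k$ at once, by applying a one-sheeted lift to Drinfeld's identity for the full twist. It replaces the hexagon computations of [LNS2, §§5.2–5.3] and the induction with hexagons and pentagons in [LNS2, §7].
* **Lemma 4** is an elementary statement about Wajnryb's relations and does not involve $\widehat{GT}$. It lets us use his published presentation unchanged. The extra relation (C′) checked in [LNS2, §6] is not needed.

**Notation.** We write $p\ast q=pqp^{-1}$, and $pq\ast r$ means $(pq)\ast r$. Elements $p,q$ are *braided* if $pqp=qpq$. Twists and half-twists all have the same handedness. Homomorphisms are extended to profinite completions without change of name.

## 2. Standard background

### 2.1. Drinfeld's action

In the braid group $B_n$ put
$$\eta_i=\sigma_{i-1}\cdots\sigma_1^2\cdots\sigma_{i-1},\qquad \omega_i=(\sigma_1\cdots\sigma_{i-1})^i=\eta_2\cdots\eta_i .$$
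The $\eta_i$ commute with each other. Let $\kappa:B_g\to B_{2g}\subset B_{2g+1}$ be the homomorphism that doubles every strand, so that $\kappa(\sigma_i)=\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$.

We recall Drinfeld's construction [D, §4]; see also [H, §7]. An element $F=(\lambda,f)$ of $\widehat{GT}$ has $\lambda\in\widehat{\mathbb Z}^\times$, and $F\mapsto\lambda$ is a character. The element $f$ lies in the closed commutator subgroup of the free profinite group on $x,y$, and $f(y,x)=f(x,y)^{-1}$.

Consider the monoidal category of profinite braids. Its objects are the integers $n\ge0$, with $\operatorname{Aut}(n)=\widehat B_n$. Let $c_{U,V}$ be its usual braiding and put $m_{U,V}=c_{V,U}c_{U,V}$. The defining equations of $\widehat{GT}$ say that
$$c_{U,V}\,m_{U,V}^{(\lambda-1)/2}\qquad\text{and}\qquad f(m_{U,V}\otimes \mathrm{id},\ \mathrm{id}\otimes m_{V,W})$$
are the braiding and the associator $(U\otimes V)\otimes W\to U\otimes(V\otimes W)$ of a new braided monoidal structure.

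By coherence [JS], the new structure makes $B_n$ act on every bracketed $n$-th tensor power of an object, compatibly with rebracketing and with cabling. Let $V^{\otimes n}$ denote the left-bracketed power. The action on $1^{\otimes n}$ is
$$F(\sigma_1)=\sigma_1^\lambda,\qquad F(\sigma_i)=f_i\ast\sigma_i^\lambda\quad(i\ge2),\qquad\text{where } f_i=f(\sigma_i^2,\eta_i). \tag{1}$$
These formulas define Drinfeld's action of $\widehat{GT}$ on $\widehat B_n$. We need two of its well-known properties.

**Lemma 1.** (a) *$F(\eta_i)=\eta_i^\lambda$ and $F(\omega_i)=\omega_i^\lambda$.*

(b) *Let $h=f_{2g-1}\cdots f_5f_3$. For $1\le i\le g$ and $b\in B_g$,*
$$F(\sigma_{2i-1})=h\ast\sigma_{2i-1}^\lambda,\qquad F(\kappa(b))=h\ast\kappa(F(b)).$$

*Proof.* (a) The braid $\eta_i$ is the double braiding $m_{i-1,1}$, and the new double braiding is the $\lambda$-th power of the old one. The claim for $\omega_i$ follows.

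(b) The element $h$ is the new rebracketing isomorphism $(1\otimes1)^{\otimes g}\to1^{\otimes 2g}$. On its source, $\sigma_{2i-1}$ acts by the new braiding within the $i$-th factor, which is $\sigma_{2i-1}^\lambda$. The braid $\kappa(b)$ acts there as $b$ acts on $2^{\otimes g}$. That action is $\kappa(F(b))$, because the braidings and associators for powers of the object $2$ are the doubles of those for powers of the object $1$. ∎

### 2.2. Wajnryb's presentation

For $g\ge2$, the group $\Gamma_g^1$ has the following presentation on generators $s_0,\dots,s_{2g}$, where $s_0\mapsto d$ and $s_i\mapsto a_i$ [W, Theorems 1 and 2]. In words we abbreviate $s_i$ to the digit $i$, and a bar denotes an inverse.

* **(M1)** The pairs $s_i,s_{i+1}$ $(i\ge1)$ and the pair $s_0,s_4$ are braided. All other pairs commute.
* **(M2)** $(1234)^5=0\,\eta\,0$, where $\eta=43211234$.
* **(M3)** (only for $g\ge3$) $XYZ\,\bar2\bar4\bar6=043\bar1\ast Y$, where
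$$X=\bar1\bar2\bar3\bar4\ast0,\qquad Y=5465\ast X,\qquad Z=3243\ast Y.$$

Wajnryb's names for $s_0,\dots,s_6$ are $b_2,b_1,a_1,e_1,a_2,e_2,a_3$. His names for $X,Y,Z$ are $d_{1,2},d_{1,3},d_{2,3}$.

### 2.3. Capping the boundary

The kernel of the surjection $\Gamma_g^1\to\Gamma_{g,1}$ is generated by the boundary twist $(a_1\cdots a_{2g})^{4g+2}$ [FM, Propositions 3.19 and 4.12].

For $g\ge2$, the kernel of the surjection $\Gamma_{g,1}\to\Gamma_{g,0}$ is the fundamental group of the closed surface, acting by point pushing [FM, §4.2]. That group is generated by nonseparating simple loops, and any two such loops are related by a mapping class. So the kernel is normally generated by the push along one of them. This push is the quotient of the twists along the two boundary curves of an annular neighbourhood of the loop.

In genus one, $\Gamma_1^1=B_3$ and $\Gamma_{1,1}=\Gamma_{1,0}$.

## 3. The two sheets

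Let $g\ge2$ and $\Gamma=\Gamma_g^1$. View the surface as the double cover of a disc branched at points $p_1<\dots<p_{2g+1}$ of a line. The curve $\alpha_i$ is the preimage of the segment $[p_i,p_{i+1}]$. Lifting homeomorphisms gives a homomorphism [FM, §9.4]
$$\rho:B_{2g+1}\to\Gamma,\qquad \sigma_i\mapsto a_i .$$
Let $C_2,\dots,C_{2g+1}$ be disjoint round circles, with $C_j$ enclosing exactly $p_1,\dots,p_j$. The twist along $C_j$ is $\omega_j$.

Place the branch points so that the pairs $\{p_{2i-1},p_{2i}\}$, $1\le i\le g$, lie in small disjoint discs $E_i$ that miss all the circles $C_{2k}$. We take these marked discs to be translates of one another. Let $Q$ be the disc bounded by $C_{2g}$ with the interiors of the $E_i$ removed.

Each $E_i$ contains two branch points, so the cover is trivial over $Q$. Call its two sheets $Q^+$ and $Q^-$. For $2\le k\le g$, let $\delta_k\subset Q^+$ and $\delta_k'\subset Q^-$ be the two lifts of $C_{2k}$, and let $d_k,d_k'$ be their twists. Then $d_kd_k'=\rho(\omega_{2k})$. We label the sheets so that $d_2=d$.

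Fix $F=(\lambda,f)\in\widehat{GT}$. The proposed images of the generators are the following elements of $\widehat\Gamma$:
$$A_0=d^\lambda,\qquad A_i=\rho(F(\sigma_i))\quad(1\le i\le 2g).$$

### 3.1. Commutators do not exchange the sheets

The curves $\alpha_1,\dots,\alpha_{2k},\delta_k$ form a chain. Hence there is a homomorphism
$$\rho_k:B_{2k+2}\to\Gamma,\qquad \sigma_i\mapsto a_i\quad(i\le 2k),\qquad \sigma_{2k+1}\mapsto d_k .$$

**Lemma 2.** *Let $2\le k\le g$.*

(a) *For $j\ne2k$, the twist $d_k$ commutes with $\rho(f_j)$ and with $A_j$.*

(b) *The homomorphism $\rho_k\circ F$ sends $\sigma_1,\dots,\sigma_{2k},\sigma_{2k+1}$ to $A_1,\dots,A_{2k},d_k^\lambda$. In particular, $d_k^\lambda$ and $A_{2k}$ are braided.*

*Proof.* Let $N\subset\widehat\Gamma$ be the stabilizer of the set $\{d_k,d_k'\}$ under conjugation. It is closed, and it acts on this set through a group of order at most two. Since $f$ lies in the closed commutator subgroup, $f(p,q)$ commutes with $d_k$ for all $p,q\in N$.

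The braids $\sigma_j$ with $j\ne2k$, and all the $\omega_j$, preserve $C_{2k}$. Their lifts therefore permute $\delta_k$ and $\delta_k'$. So $N$ contains $a_j$ for $j\ne2k$, and it contains $y_j=\rho(\omega_j\omega_{j-1}^{-1})$ for all $2\le j\le 2g+1$. It also contains $d_k$.

Thus, for $j\ne2k$, the twist $d_k$ commutes with $\rho(f_j)=f(a_j^2,y_j)$. It commutes with $a_j$ and with $d$ by disjointness. This proves (a).

In (b), the images of $\sigma_1,\dots,\sigma_{2k}$ are read off from (1). The last image is $f(d_k^2,y_{2k+1})\ast d_k^\lambda=d_k^\lambda$. ∎

### 3.2. Lifting to one sheet

Realize a braid $b\in B_g$ by an isotopy, supported inside $C_{2g}$, that moves the discs $E_i$ without rotating them. As a braid of the branch points, the resulting homeomorphism is $\kappa(b)$. Its lift $\rho\kappa(b)$ preserves each sheet $Q^\pm$ and acts on it as $b$ acts on $Q$.

A pure braid $p\in P_g$, realized in this way, fixes $\partial Q$ pointwise. We can therefore let it act **on $Q^+$ alone** and extend it by the identity. This defines a homomorphism $u:P_g\to\Gamma$. By construction,
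$$u(b\ast p)=\rho\kappa(b)\ast u(p)\qquad(b\in B_g,\ p\in P_g). \tag{2}$$
Since $P_g$ has finite index in $B_g$, its closure in $\widehat B_g$ is $\widehat P_g$. By continuity, (2) holds for $b\in\widehat B_g$ and $p\in\widehat P_g$.

The twist along $C_{2k}$ performs the braid $\omega_k$ on the discs $E_1,\dots,E_k$ and also turns each of them once. So, on $Q$, it is the product of $\omega_k$ and the twists along $\partial E_1,\dots,\partial E_k$. The lift of $\partial E_i$ to $Q^+$ is isotopic to $\alpha_{2i-1}$. Therefore
$$d_k=u(\omega_k)\,v_k,\qquad\text{where } v_k=a_1a_3\cdots a_{2k-1}, \tag{3}$$
and the two factors commute. In particular, $u(\sigma_1^2)=d\,a_1^{-1}a_3^{-1}$.

The braid $\omega_k$ is a product of conjugates of $\sigma_1^2$. Choose an expression $\omega_k=\prod_j(b_j\ast\sigma_1^2)$ with $b_j\in B_k$, and define the word
$$D_k=\prod_j\bigl(\kappa(b_j)\ast(s_0s_1^{-1}s_3^{-1})\bigr)\cdot s_1s_3\cdots s_{2k-1}.$$
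Here $\kappa(b_j)$ is written in the letters $s_i$ in place of $\sigma_i$. By (2) and (3), the word $D_k$ represents $d_k$ in $\Gamma$. Let $D_k(A)$ be its value under the substitution $s_i\mapsto A_i$.

**Lemma 3.** *For $2\le k\le g$ we have $D_k(A)=d_k^\lambda$.*

*Proof.* Let $H=\rho(h)$, with $h$ as in Lemma 1. The factors $f_j$ of $h$ have odd indices, so $H$ commutes with $d$ and $d_k$ by Lemma 2(a). Lemma 1(b) then gives
$$A_0A_1^{-1}A_3^{-1}=H\ast u(\sigma_1^{2\lambda}),\qquad A_1A_3\cdots A_{2k-1}=H\ast v_k^\lambda .$$
It also shows that the word $\kappa(b_j)$ takes the value $H\ast\rho\kappa(F(b_j))$. Using (2), Lemma 1(a) and (3) in turn, we get
$$
\begin{aligned}
H^{-1}\ast D_k(A)
&=\prod_j\bigl(\rho\kappa(F(b_j))\ast u(F(\sigma_1^2))\bigr)\cdot v_k^\lambda\\
&=u(F(\omega_k))\,v_k^\lambda
=u(\omega_k)^\lambda\,v_k^\lambda
=d_k^\lambda .
\end{aligned}
$$
Since $H$ commutes with $d_k$, the lemma follows. ∎

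## 4. The lantern relation follows from a braid relation

For $k=3$ we choose the expression $\omega_3=\sigma_1^2\,(\sigma_2\ast\sigma_1^2)\,(\sigma_1\sigma_2\ast\sigma_1^2)$. We return to the digit notation of §2.2.

Assume (M1). Conjugation by $2132$ exchanges $1,3$ and fixes $5$. Conjugation by $4354$ exchanges $3,5$ and fixes $1$. As $0,1,3,5$ commute with each other, collecting terms gives
$$D_3=0\,(4354\ast0)\,(2132\,4354\ast0)\,\bar1\bar3\bar5. \tag{4}$$

**Lemma 4.** *Let $s_0,\dots,s_6$ be elements of any group that satisfy* (M1) *and* (M2). *If $D_3$ commutes with $s_1,\dots,s_5$ and is braided with $s_6$, then* (M3) *holds.*

*Proof.* For braided $p,q$ we have $pq\ast p=\bar p\bar q\ast p=q$ and $p\ast q=\bar q\ast p$. Iterating the last rule gives
$$q_n\cdots q_2\ast q_1=\bar q_1\cdots\bar q_{n-1}\ast q_n$$
whenever consecutive $q_i$ are braided and the other pairs commute. We use these rules freely. Put
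$$M=XYZ\,\bar2\bar4\bar6,\qquad e=12\ast3=\bar3\bar2\ast1 .$$

*Step 1: $M$ is braided with $1$.* Conjugation by $r=\bar1\bar2\bar3\bar4\bar5\bar6$ sends $0,1,2,3,4,5$ to $X,2,3,4,5,6$. By (4), it sends $D_3$ to $M$. By hypothesis, $D_3$ is braided with
$$\bar1\bar2\bar3\bar4\bar5\ast6=65432\ast1=\bar r\ast1.$$
Conjugating by $r$ gives the claim.

*Step 2: $Y$ commutes with $0,2,4,e$ and is braided with $1$.* We have $Y=T\ast0$, where $T=5465\,\bar1\bar2\bar3\bar4$. So $Y$ is related to $T\ast q$ as $0$ is related to $q$.

Relation (M2) reads $0\,\eta\,0=\eta\,(123)^4$. Hence $\bar\eta\ast0=(123)^4\,\bar0$, which commutes with $5$. The claim now follows from the table below, in which we use $5465\,\bar5\bar4=56$.

| $q$ | relation of $q$ to $0$ | $T\ast q$ |
|---|---|---|
| $1$ | commutes | $5465\,\bar1\bar2\ast1=2$ |
| $6$ | commutes | $5465\ast6=4$ |
| $4304\ast5$ | commutes, as $0=4304\ast3$ | $\bar1\bar2\,5465\,\bar5\bar4\ast0=0$ |
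| $\eta\ast5$ | commutes, as just shown | $12\,5465\,\bar5\bar4\ast3=e$ |
| $432\ast1$ | braided, as $q=\bar1\bar2\bar3\ast4$ | $5465\ast1=1$ |

*Step 3.* By Step 2, $Z=3243\ast Y$ commutes with $3243\ast4=2$ and with $3243\ast e=1$. Together with Steps 1 and 2, this gives
$$M=1M\ast1=1XY\bar2\ast1=1X\bar2\,Y\ast1=1X\bar2\bar1\ast Y.$$
Now $1X\bar1=\bar2\bar3\bar4\ast0=043\ast2$ and $1\bar2\bar1=\bar2\bar12$. Therefore
$$1X\bar2\bar1=(043\,2\,\bar3\bar4\bar0)(\bar2\bar12)=043\bar1\cdot\bar e\,2\,\bar4\,\bar0 .$$
The last four factors commute with $Y$. So $M=043\bar1\ast Y$, which is (M3). ∎

## 5. Proof of the theorem

Let $g\ge2$.

**The relations.** We check that $A_0,\dots,A_{2g}$ satisfy Wajnryb's relations.

(M1) The relations among $A_1,\dots,A_{2g}$ hold because $\rho\circ F$ is a homomorphism. Those involving $A_0=d_2^\lambda$ are Lemma 2 with $k=2$.

(M2) In $\Gamma$ this relation reads $\rho_2(\omega_5)=\rho_2(\eta_6)$. Raising both sides to the power $\lambda$ gives $\rho_2(F(\omega_5))=\rho_2(F(\eta_6))$, by Lemma 1(a). By Lemma 2(b), this is (M2) for the $A_i$.

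(M3) Let $g\ge3$. By Lemma 3, $D_3(A)=d_3^\lambda$. By Lemma 2 with $k=3$, this element commutes with $A_1,\dots,A_5$ and is braided with $A_6$. Lemma 4 gives (M3).

Hence there is a continuous endomorphism $\phi_F$ of $\widehat\Gamma_g^1$ with
$$\phi_F(d)=d^\lambda,\qquad \phi_F\circ\rho=\rho\circ F .$$

**Invertibility.** These two conditions determine $\phi_F$. Since $\widehat{GT}$ acts on $\widehat B_{2g+1}$ and $\lambda$ is a character, they imply $\phi_{FF'}=\phi_F\phi_{F'}$ and $\phi_{\mathrm{id}}=\mathrm{id}$. So the $\phi_F$ are automorphisms, and they form an action of $\widehat{GT}$ on $\widehat\Gamma_g^1$.

**One marked point, or none.** Once the boundary is capped with a marked disc, the nonseparating curves $\delta_g$ and $\delta_g'$ bound an annulus containing the marked point. Put
$$z_1=\rho(\omega_{2g+1})^2,\qquad z_0=d_g\,(d_g')^{-1}=d_g^2\,\rho(\omega_{2g})^{-1}.$$
By §2.3 and the right exactness of profinite completion, $\widehat\Gamma_{g,1}$ is the quotient of $\widehat\Gamma_g^1$ by the closed normal subgroup generated by $z_1$. Likewise, $\widehat\Gamma_{g,0}$ is the quotient by the closed normal subgroup generated by $z_1$ and $z_0$.

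Lemma 1(a) gives $\phi_F(\rho(\omega_j))=\rho(\omega_j)^\lambda$, and Lemma 3 gives $\phi_F(d_g)=d_g^\lambda$. Since $d_g$ commutes with $\rho(\omega_{2g})$, we obtain
$$\phi_F(z_1)=z_1^\lambda,\qquad \phi_F(z_0)=z_0^\lambda .$$
Both closed normal subgroups are therefore invariant under $\widehat{GT}$, and the action descends to both quotients.

**Genus one.** Here the action on $\widehat\Gamma_1^1=\widehat B_3$ is Drinfeld's. It descends to $\widehat\Gamma_{1,1}=\widehat\Gamma_{1,0}$, the quotient by $\omega_3^2$, by Lemma 1(a). ∎
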